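\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hes}{\operatorname{Hes}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Locally conformally flat Lorentzian Ricci solitons]{Locally Conformally Flat Lorentzian Ricci Solitons without the Gradient Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 53C25, 53C50, 53C18.}
\keywords{Ricci solitons, locally conformally flat manifolds, Siklos waves, Kundt waves}

\begin{abstract}
Locally conformally flat Lorentzian Ricci solitons of dimension at least four are classified with no assumption on the soliton vector field. On a dense open set they are locally space forms, Robertson-Walker warped products, plane waves, Siklos waves, or members of an explicit finite-dimensional family of Kundt waves. The classification extends to every signature and fails in dimension three.
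\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n+2$, with Ricci tensor $\rho$, traceless Ricci tensor $\rho_0$ and scalar curvature $\tau$. A vector field $X$ makes $(M,g,X)$ a \emph{Ricci soliton} if
\begin{equation}\label{soliton}
\tfrac12\Lie_Xg+\rho=\lambda g
\end{equation}
for some $\lambda\in\R$. The terms \emph{shrinking}, \emph{steady} and \emph{expanding} refer to $\lambda>0$, $\lambda=0$ and $\lambda<0$, and the soliton is \emph{gradient} when $X=\nabla f$. Given $g$ and $\lambda$, the field $X$ is unique up to a Killing field.

Brozos-V\'azquez, Garc\'ia-R\'io and Gavino-Fern\'andez \cite{BGG} proved that a locally conformally flat Lorentzian \emph{gradient} soliton is locally a Robertson-Walker warped product where $\nabla f$ is not null, and a plane wave on open sets where it is null. Gradient solitons have since been studied in neutral signature \cite{BG} and under weaker conditions on the Weyl tensor \cite{BGV,Kim}. These arguments all rely on the potential function.

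Less is known when there is no potential. In Riemannian signature and dimension at least four, Catino and Mantegazza \cite{CM} showed that the Ricci tensor of a locally conformally flat Ricci flow has an eigenspace of codimension at most one. With Mazzieri \cite{CMM} they went on to prove rotational symmetry for complete ancient flows of this kind. In indefinite signature there are non-gradient soliton structures on conformally flat plane waves \cite{BGG} and on four-dimensional conformally flat Siklos metrics \cite{Cal}. Homogeneous four-dimensional examples are studied in \cite{CF,CK}.

The aim of this paper is to remove the gradient hypothesis from the theorem of \cite{BGG}. The main result gives necessary and sufficient conditions.

\begin{theorem}\label{main}
Let $(M,g,X)$ be a locally conformally flat Lorentzian Ricci soliton of dimension $n+2\geq4$. Near each point of a dense open set, either $g$ has constant curvature or the soliton has one of the following forms.
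\begin{enumerate}
\item[(i)] A Robertson-Walker metric $g=\varepsilon dt^2+\psi(t)^2g_N$, with $\varepsilon=\pm1$ and $g_N$ of constant curvature $c$. Here $X=\xi(t)\partial_t+T$, where $T$ is a vector field on $N$ with $\Lie_Tg_N=2\kappa g_N$ for a constant $\kappa$ such that $c\kappa=0$, and
\begin{equation}\label{ode}
\xi'=\lambda+(n+1)\varepsilon\frac{\psi''}{\psi},\qquad
\varepsilon(\psi\psi''+n\psi'^2)=nc+\xi\psi\psi'+(\kappa-\lambda)\psi^2 .
\end{equation}

\item[(ii)] A metric
\[
g=\big(kx_n+F(s)\big)^{-2}\Big(2\,ds\,dv+\sum_{i=1}^ndx_i^2\Big),
\]
with $k\in\R$ and $F$ arbitrary. If $k=0$ this is a plane wave and $\lambda$ is arbitrary. If $k\neq0$ it is a Siklos wave and $\lambda=-(n+1)k^2$.

\item[(iii)] A Kundt wave on $\R^2\times\Sigma$, with $X=\partial_u$, $\lambda=\mu+(n+1)K$ and
\begin{equation}\label{kundt}
\begin{aligned}
e^{-2\mu u}g={}&h+2\,U^\flat du+2q\,du\,dv\\
&+\big\{h(U,U)+Kq^2v^2+2q\,(\alpha v+H+n\theta(u))\big\}\,du^2 .
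\end{aligned}
\end{equation}
Here $(\Sigma,h)$ is a Riemannian $n$-manifold of constant curvature $K$, and $\alpha,\mu$ are constants with $\mu K=0$. The functions $q\neq0$ and $H$ and the vector field $T$ on $\Sigma$ satisfy
\begin{equation}\label{data}
\Hes_q=-Kq\,h,\qquad \Hes_H=(1-KH)\,h,\qquad \Lie_Th=2\mu h .
\end{equation}
Finally $U=T-v\nabla^hq$, $U^\flat=h(U,\cdot)$ and $\theta(u)=\int_0^ue^{(nK-2\mu)t}dt$.
\end{enumerate}
Conversely, all of these are locally conformally flat Ricci solitons.

The same holds in any signature, if $g_N$ and $h$ are allowed any signature and {\rm(ii)} is replaced by the following.
\begin{enumerate}
\item[(ii$'$)] A metric $g=(\eta(e,x)+F(x))^{-2}\eta$, where $\eta$ is a scalar product on $\R^{n+2}$ and $e$ is a constant vector. The $\eta$-Hessian of $F$ has rank one, and its $\eta$-gradient takes values in a fixed totally isotropic subspace orthogonal to $e$. If $\eta(e,e)\neq0$ then $\lambda=-(n+1)\eta(e,e)$. Otherwise $\lambda$ is arbitrary.
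\end{enumerate}
\end{theorem}

We call a soliton \emph{non isotropic} where $\|\rho_0\|^2\neq0$, and \emph{isotropic} on open sets where $\|\rho_0\|^2=0$. Indefinite solitons need not be analytic, as (ii) shows. Nevertheless the two behaviors cannot be glued together.

\begin{theorem}\label{global}
Let $(M,g,X)$ be a connected locally conformally flat Ricci soliton of dimension $n+2\geq4$ and any signature. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\|\rho_0\|^2\neq0$ on a dense open set, and near each point of this set the soliton is as in Theorem~\ref{main}-(i). Up to constant factors, the local fields $\psi\partial_t$ are restrictions of one closed conformal vector field on the universal cover.
\item[(b)] At every point the traceless Ricci operator has rank at most one and square zero. The scalar curvature is constant, equal to $0$ or to $(n+2)\lambda$.
\end{enumerate}
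\end{theorem}

\begin{remark}\rm
The data \eqref{data} depend on finitely many constants. As spacetimes, the metrics \eqref{kundt} belong to the known class of conformally flat pure radiation metrics \cite{EL,OVB,ORR}, which depends on arbitrary functions. Theorem~\ref{main} determines which members of this class are solitons. For example, let $q$ be the height function of the open unit hemisphere $(\Sigma,h)$, and take $H=1$, $T=0$, $\alpha=0$. Then
\begin{equation}\label{example}
g=h+2q\,du\,dv-2v\,du\,dq+(v^2+2qe^{nu})\,du^2,\qquad X=\partial_u,
\end{equation}
is a shrinking soliton with $\rho=(n+1)g-nqe^{nu}du^2$. It is not of type (i), since its Ricci operator is not diagonalizable, nor of type (ii), since $\tau>0$.
\end{remark}

\begin{remark}\rm
The bound on the dimension is optimal: Section~\ref{se:dim3} gives a three-dimensional counterexample to both theorems. Non-gradient solitons of dimension three are not classified here.
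\end{remark}

In Section~\ref{se:2} a curve in a pseudo-Euclidean space is attached to the metric. It takes the place of the potential function, and \eqref{soliton} becomes an equation for this curve. Section~\ref{se:3} treats non isotropic solitons and Section~\ref{se:4} isotropic ones, which together prove Theorem~\ref{global}. The isotropic equation is integrated in Section~\ref{se:5}, finishing the proof of Theorem~\ref{main}.

\section{General formulae}\label{se:2}

Unless otherwise stated, $g$ is locally conformally flat of any signature and $n\geq2$. Symmetric $2$-tensors are identified with self-adjoint operators. The Schouten tensor $C=\frac1n(\rho-\frac{\tau}{2(n+1)}g)$ is Codazzi, and $R=C\odot g$, where $\odot$ is the Kulkarni-Nomizu product. Linearizing the scalar curvature in the direction $\Lie_Xg=2\lambda g-2\rho$ gives the standard identity
\begin{equation}\label{tau}
\Delta\tau-X(\tau)=2\lambda\tau-2\|\rho\|^2 .
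\end{equation}

\subsection{The Ricci tensor}
In a conformal chart write $g=\phi^{-2}\eta$ with $\eta$ constant. Let $\partial\phi$ and $\partial^2\phi$ be the $\eta$-gradient and the $\eta$-Hessian. For every $n\geq1$,
\begin{equation}\label{ricchart}
\rho=n\phi^{-1}\partial^2\phi+\big(\phi\Delta_\eta\phi-(n+1)|\partial\phi|_\eta^2\big)g,
\end{equation}
so \eqref{soliton} reads
\begin{equation}\label{chart}
\tfrac12\Lie_X\eta+n\phi\,\partial^2\phi=\big(\lambda+X(\phi)/\phi-\phi\Delta_\eta\phi+(n+1)|\partial\phi|_\eta^2\big)\eta .
\end{equation}
The next lemma extends \cite[Corollary 1.2]{CM} to Ricci operators which need not be diagonalizable.

\begin{lemma}\label{rank}
On a locally conformally flat Ricci soliton, $C=ag+S$ for a unique function $a$ and a unique tensor $S$ of rank at most one. The functions $a$ and $b=\tr S$ are continuous, and smooth where $\rho_0\neq0$. Moreover
\begin{equation}\label{ricci}
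\begin{gathered}
\rho=(2(n+1)a+b)g+nS,\qquad \tau=2(n+1)((n+2)a+b),\\
\|\rho_0\|^2=\tfrac{n^2(n+1)}{n+2}\,b^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde X=X+n\phi\,\partial\phi$. By \eqref{chart}, $n\,d\phi^2=\frac12\Lie_{\tilde X}\eta-\chi\eta$ for a function $\chi$. The linearization of the Weyl tensor at $\eta$ annihilates both terms on the right. By the Gauss equation for the graph of $\sqrt\epsilon\,\phi$, the metric $\eta+\epsilon\,d\phi^2$ has curvature $\frac\epsilon2A\odot A+O(\epsilon^2)$, where $A=\partial^2\phi$. Hence $A\odot A=B\odot\eta$ for a symmetric tensor $B$. On bivectors this says $2Ax\wedge Ay=Bx\wedge y+x\wedge By$, so
\[
x\wedge Ax\wedge y\wedge Ay=0\qquad\text{for all }x,y .
\]

Suppose that $A$ is not scalar at the point considered. As $x$ ranges over the dense set of non-eigenvectors, the planes $\spn\{x,Ax\}$ meet pairwise nontrivially. Such a family of planes lies in a $3$-space or has a common line. Since $n+2\geq4$, there is a common line $\R w$, and therefore $w\wedge x\wedge Ax=0$ for all $x$. Polarizing and setting one argument equal to $w$ gives $Aw\in\R w$. Every vector of the quotient by $\R w$ is then an eigenvector of the induced map, which is thus scalar. So $A$, and by \eqref{ricchart} also $C$, is a scalar plus an operator of rank at most one.

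Uniqueness and \eqref{ricci} are immediate. The trace of the cube of $\rho_0$ is a nonzero constant times $b^3$, which gives continuity. Where $S\neq0$, the equation $(C-ag)\odot(C-ag)=0$ has $a$-derivative $-2S\odot g\neq0$. The implicit function theorem, applied to one component, gives smoothness.
\end{proof}

In particular Segre type $[(22)]$ cannot occur, although one of the tables in \cite{CK} carries that label. Those tables are not used here.

\subsection{Envelopes in the light cone}
We use the classical light cone model of a conformally flat metric \cite{Br1}. Let $\V=\R e_0\oplus\R^{n+2}\oplus\R e_\infty$, with the scalar product that extends $\eta$ and makes $e_0,e_\infty$ null and orthogonal to $\R^{n+2}$, with $\ip{e_0}{e_\infty}=1$. Write $|z|^2=\ip zz$. The map
\begin{equation}\label{Z}
Z=\phi^{-1}\big(e_0+x-\tfrac12|x|^2e_\infty\big)
\end{equation}
is an isometric immersion of $g$ into the null cone of $\V$. Conversely, every nondegenerate hypersurface of the cone is locally of this form.

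Let $Y$ be the null normal field with $\ip YZ=1$. The second fundamental form is $-\ip{dY}{dZ}Z-gY$, and the Gauss equation gives $\ip{dY}{dZ}=C$. Thus
\begin{equation}\label{structure}
\Hes_Z=-C\,Z-g\,Y,\qquad dY=dZ\circ C .
\end{equation}
By these equations $Z$ is unique up to $O(\V)$, so it is globally defined when $M$ is simply connected.

For a map $\Omega$ with values in $\mathfrak{so}(\V)$, define a vector field by $X_\Omega^\flat=\ip{\Omega Z}{dZ}$. By Liouville's theorem, each conformal vector field on a connected open set is $X_\Omega$ for a unique constant $\Omega$, and is polynomial in conformal charts. Bivectors act on $\V$ by $(w_1\wedge w_2)z=\ip{w_1}zw_2-\ip{w_2}zw_1$.

Say that $g$ is the \emph{envelope} of a regular curve $\gamma$ in $\V$ if there is a submersion $u\colon M\to\R$ with
\begin{equation}\label{envelope}
\ip{\gamma(u)}Z=1,\qquad \ip{\gamma'(u)}Z=0,\qquad Q:=\ip{\gamma''(u)}Z\neq0 .
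\end{equation}
This is analogous to Cartan's description of conformally flat hypersurfaces as envelopes of spheres \cite{Car}. Put $r=\ip\gamma{\gamma'}$ and $\zeta=-Q\nabla u$.

\begin{lemma}\label{env}
On an envelope, $\gamma=Y-aZ$ and $C=ag+S$, where
\begin{equation}\label{aSb}
2a=-|\gamma|^2,\qquad S=-Q\,du^2,\qquad b=\tr S=-|\gamma'|^2/Q .
\end{equation}
Furthermore
\begin{equation}\label{zeta}
\zeta^\flat=\ip{\gamma'}{dZ},\qquad \|\zeta\|^2=|\gamma'|^2,\qquad \nabla\zeta^\flat=du\otimes\ip{\gamma''}{dZ}-rg .
\end{equation}
A locally conformally flat Ricci soliton is an envelope near every point where $\rho_0\neq0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{envelope} gives $\ip\gamma{dZ}=0$ and $\ip{\gamma'}{dZ}=-Q\,du$. Hence $\gamma=Y-aZ$ with $2a=-|\gamma|^2$, and $\gamma'=dZ(\zeta)+rZ$. By \eqref{structure},
\[
C-ag=\ip{d\gamma}{dZ}=-Q\,du^2 .
\]
The remaining formulae follow from these and \eqref{structure}.

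Now take a soliton with $\rho_0\neq0$, and write locally $S=\pm\omega\otimes\omega$. For $U_1,U_2,U_3\in\ker\omega$, the Codazzi equation gives
\[
da(U_1)g(U_2,U_3)=da(U_2)g(U_1,U_3).
\]
Since $g$ has rank at least $n\geq2$ on $\ker\omega$, the form $da$ vanishes there. So $d(Y-aZ)=dZ\circ S-da\otimes Z$ has constant rank one. Thus $Y-aZ=\gamma(u)$ for a submersion $u$ and a regular curve $\gamma$. The first two conditions in \eqref{envelope} are clear, and $Q\neq0$ because $-Q\,du^2=S\neq0$.
\end{proof}

\subsection{The soliton equation on an envelope}

\begin{lemma}\label{master}
Let $g$ be the envelope of $\gamma$ on a connected manifold, and put $\mu=\lambda+(n+1)|\gamma|^2$. A vector field $X$ satisfies \eqref{soliton} if and only if $X=X_{\Omega(u)}$ for a curve $\Omega$ in $\mathfrak{so}(\V)$ such that
\begin{gather}
\Omega'=-n\,\gamma\wedge\gamma',\label{Omega}\\
\ip{\Omega\gamma-\mu\gamma}Z\,\ip{\gamma''}Z=|\gamma'|^2 .\label{scalar}
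\end{gather}
In that case, for each value of $u$:
\begin{enumerate}
\item[(a)] if $|\gamma'|^2\neq0$, then $\gamma''$ and $\Omega\gamma$ lie in $\spn\{\gamma,\gamma'\}$;
\item[(b)] if $|\gamma'|^2=0$, then $\Omega\gamma-\mu\gamma\in\R\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be any solution of \eqref{Omega}. Then $\Omega'Z=-n\gamma'$, and \eqref{structure} gives
\begin{align*}
\nabla X_\Omega^\flat&=du\otimes\ip{\Omega'Z}{dZ}+\ip{\Omega\,dZ}{dZ}-\ip{\Omega Z}Yg\\
&=-nS+\ip{\Omega\,dZ}{dZ}+\ip{\Omega\gamma}Zg .
\end{align*}
The middle term is skew-symmetric. By \eqref{ricci},
\[
\tfrac12\Lie_{X_\Omega}g+\rho=\big(\ip{\Omega\gamma}Z+2(n+1)a+b\big)g .
\]
In view of \eqref{aSb}, the right side equals $\lambda g$ exactly when \eqref{scalar} holds. If $X$ is any soliton field, the same formula shows that $X-X_\Omega$ is conformal. By Liouville's theorem, $X=X_\Omega$ after a constant is added to $\Omega$. This proves the first assertion.

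Fix $u$. On the hyperplane $\gamma'^\perp$ consider the quadratic form
\[
P(z)=\ip{\Omega\gamma-\mu\gamma}z\ip{\gamma''}z-|\gamma'|^2\ip\gamma z^2 .
\]
The rays through $Z$ along the level set of $u$ fill an $(n+2)$-dimensional piece of the null cone of $\gamma'^\perp$, and $P$ vanishes on them by \eqref{scalar}. The form $|z|^2$ has rank at least $n+2\geq4$ on $\gamma'^\perp$. It is therefore irreducible, and $P$ is a multiple of it. But $P$ has rank at most three, so $P=0$.

The linear forms $\ip\gamma\cdot$ and $\ip{\gamma''}\cdot$ are nonzero on $\gamma'^\perp$ by \eqref{envelope}. Now (a) and (b) follow from unique factorization of polynomials.
\end{proof}

\section{Non isotropic Ricci solitons}\label{se:3}

By \eqref{ricci}, the non isotropic points are those where $b\neq0$.

\begin{lemma}\label{warped}
Near a point where $b\neq0$, the plane $\spn\{\gamma,\gamma'\}$ is constant and the soliton is as in Theorem~\ref{main}-(i). Conversely, those data define a locally conformally flat Ricci soliton.
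\end{lemma}

\begin{proof}
By Lemma~\ref{master}-(a), the plane $\Pi=\spn\{\gamma,\gamma'\}$ is constant. Reparametrize so that $\gamma\wedge\gamma'$ is constant. Then $\gamma''=Q\gamma$, so $Q$ and $b$ depend only on $u$, and \eqref{zeta} gives
\begin{equation}\label{closed}
\zeta=X_{\gamma\wedge\gamma'},\qquad \nabla\zeta=-r\operatorname{Id},\qquad \|\zeta\|^2\neq0 .
\end{equation}
A non-null closed conformal field yields a local decomposition $g=\varepsilon dt^2+\psi(t)^2g_N$ with $\zeta=\psi\partial_t$ \cite{Br2}. Planes tangent to $N$ have curvature $2a$, a function of $t$. By the Gauss equation, $g_N$ has constant curvature $c$.

Both $\Omega\gamma$ and $\Omega'\gamma$ lie in $\Pi$, and hence so does $\Omega\gamma'$. Thus $g(X,\zeta)=-\ip Z{\Omega\gamma'}$ depends only on $u$, and $X=\xi(t)\partial_t+T$ with $T$ tangent to $N$. The Ricci tensor is
\[
\rho=-(n+1)\frac{\psi''}\psi dt^2+\big(nc-\varepsilon(\psi\psi''+n\psi'^2)\big)g_N .
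\]
The mixed components of \eqref{soliton} say that $T$ does not depend on $t$. The components along $N$ then give $\Lie_Tg_N=2\kappa g_N$, where $\kappa$ depends only on $t$ and is therefore constant. A metric of nonzero constant curvature has no proper homothetic fields, so $c\kappa=0$. What remains of \eqref{soliton} is \eqref{ode}.

The same computation proves the converse, since Robertson-Walker metrics are locally conformally flat.
\end{proof}

The next lemma is a unique continuation statement. The main point is to cross hypersurfaces on which $\zeta$ becomes null.

\begin{lemma}\label{dense}
If $M$ is connected and $b$ is not identically zero, then Theorem~\ref{global}-(a) holds.
\end{lemma}

\begin{proof}
Pass to the universal cover, so that $Z$ is global. The plane $\spn\{\gamma,\gamma'\}$ is locally constant on $\{b\neq0\}$. Fix one of its values $\Pi=\spn\{e_1,e_2\}$, and let $\mathcal O\subset\{b\neq0\}$ be the open set where this value is taken. Note that $\Pi$ is not totally isotropic. Put $\sigma_i=\ip{e_i}Z$, and define $\zeta=X_{e_1\wedge e_2}$ on all of $M$. Then
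\[
\zeta^\flat=\sigma_1d\sigma_2-\sigma_2d\sigma_1,\qquad \nu:=\|\zeta\|^2=|\sigma_1e_2-\sigma_2e_1|^2 .
\]
On $\mathcal O$ we parametrize so that $\gamma\wedge\gamma'=e_1\wedge e_2$, and $\zeta$ is then the field in \eqref{closed}. It suffices to show that $\mathcal O$ is dense, for then $\zeta$ is closed everywhere.

\smallskip
\emph{Step 1: reduction to one variable.}
The field $\zeta$ vanishes only where $Z\in\Pi^\perp$ or $Z\in\Pi$. The null lines in these two subspaces form an algebraic set of dimension at most $n$, and $Z$ induces a local diffeomorphism to the projective null cone. Hence $M^*=\{\zeta\neq0\}$ is connected and dense.

After a possible exchange of $e_1$ and $e_2$, each point of $M^*$ has a product neighborhood $J\times D$, with $D$ a ball, on which $\sigma_1\neq0$ and $s=\sigma_2/\sigma_1$ is the coordinate of the interval $J$. On $\mathcal O$ the function $b$ is locally constant along the slices $\{s\}\times D$, and $\mathcal O$ is closed in $\{b\neq0\}$. So $\mathcal O\cap(J\times D)=J_0\times D$ for an open set $J_0$. It is enough to prove that $J_0$ is dense in $J$ whenever it is nonempty, because the closure of $\mathcal O$ in $M^*$ is then open.

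Suppose this fails. A maximal open interval in which $J_0$ is dense then has an endpoint $s_0\in J$, say its right endpoint. Work on $M^-=(s_0-\delta,s_0]\times D$ with $\delta$ small. There $\zeta^\flat=\sigma_1^2ds$ is closed, so $\zeta^\flat=dy$ for a coordinate $y=y(s)\leq0$ with $y(s_0)=0$. A dot denotes $d/dy$. The function $\nu=\sigma_1^2|e_2-se_1|^2$ depends only on $y$. It vanishes at $y=0$ to order at most two, and is nonzero for $y<0$.

By continuity, $\Ric(\zeta)=(n+1)(2a+b)\zeta$ on $M^-$. Together with the formula for $\tau$ in \eqref{ricci}, this shows that $a$ and $b$ are smooth functions of $y$ up to $y=0$. Hence $S=\beta(y)\,dy^2$ with $\beta$ smooth, and $b=\beta\nu$. We also have $\nabla\zeta=\frac12\dot\nu\operatorname{Id}$ and, for $y<0$,
\begin{equation}\label{two}
\dot a=\frac{\dot\nu}{2\nu}\,b,\qquad \frac{\dot\nu}{2\nu}\,X(y)=\lambda-\kappa-2(n+1)a-b
\end{equation}
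with $\kappa$ constant. Indeed, on $\mathcal O$ the first equation follows from $da=-r\,du$, $dy=-Q\,du$, $\dot\nu=-2r$ and $b=-\nu/Q$. The second is the component of \eqref{soliton} along $N$. It defines a smooth function $\kappa$ for $y<0$ which is locally constant on a dense open set, hence constant.

\smallskip
\emph{Step 2: $b$ does not vanish to infinite order at $y=0$.}
Suppose it does. By \eqref{two} and \eqref{ricci}, so does $\vartheta=\tau-\tau(0)$. Along a transversal to the slices, \eqref{tau} becomes
\[
\nu\ddot\vartheta+\big(\tfrac{n+2}2\dot\nu-X(y)\big)\dot\vartheta=2\lambda\tau-\tfrac2{n+2}\tau^2-2\|\rho_0\|^2 .
\]
Both sides vanish at $y=0$, so the right side is $O(|\vartheta|+|b|)$. Moreover
\[
\dot b=\frac{\dot\vartheta}{2(n+1)}-(n+2)\frac{\dot\nu}{2\nu}\,b .
\]

The functions $y^2/\nu$ and $y\dot\nu/\nu$ are bounded near $0$, and so is $yX(y)/\nu$. The last claim is clear if $\nu$ vanishes to order at most one. If the order is two, then $y/\dot\nu$ is bounded and the claim follows from \eqref{two}.

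Therefore $w=(\vartheta,y\dot\vartheta,b)$ satisfies $|y\dot w|\leq c_0|w|$ near $0$, in the Euclidean norm and for some constant $c_0$. So $|y|^{-c_0}|w|$ is nondecreasing as $y\uparrow0$. Its limit is zero, whence $w=0$ near $0$. This contradicts the density of $\mathcal O$ in $M^-$.

\smallskip
\emph{Step 3: crossing the slice.}
By Step 2, $\beta$ vanishes to finite order at $0$. On $M^-$ we have $\rho_0=n\beta(dy^2-\frac\nu{n+2}g)$. Taylor's formula then gives, on $J\times D$,
\[
\rho_0=(s-s_0)^l\tilde\rho,\qquad \|\rho_0\|^2=(s-s_0)^j\tilde b ,
\]
where $l,j\geq0$ and $\tilde\rho,\tilde b$ are smooth and nowhere zero on the slice $s=s_0$.

Restrict to a small neighborhood of a point of this slice. There $\tilde\rho$ is a scalar plus an operator of rank one. The image $\mathcal D$ of that operator is a smooth line field, by the last paragraph of the proof of Lemma~\ref{rank}. The side $s>s_0$ lies in $\{b\neq0\}$, so it has its own plane $\hat\Pi$ and conformal field $\hat\zeta$.

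Now $\zeta$ spans $\mathcal D$ for $s<s_0$, and $\hat\zeta$ spans $\mathcal D$ for $s>s_0$. Thus $\zeta\wedge\hat\zeta$ vanishes to infinite order on the slice. Being polynomial in a conformal chart, it vanishes identically, so $\hat\zeta=\chi\zeta$ for a function $\chi$. Both fields are conformal, so the symmetric product $d\chi\,\zeta^\flat$ is a multiple of $g$, which forces $d\chi=0$. Hence $\hat\Pi=\Pi$, and $J_0$ contains an interval $(s_0,s_1)$. This contradicts the choice of $s_0$.
\end{proof}

\section{Isotropic Ricci solitons}\label{se:4}

We now work on an envelope with $b=0$, so that $\gamma$ is a null curve.

\begin{lemma}\label{null}
The functions $K=-|\gamma|^2$ and $\mu=\lambda-(n+1)K$ are constant, $\mu K=0$, and $\rho=(n+1)Kg-nQ\,du^2$. For some function $\xi(u)$,
\begin{equation}\label{nulleq}
\Omega\gamma=\mu\gamma+\xi\gamma',\qquad \Omega\gamma'=(\xi'+\mu-nK)\gamma'+\xi\gamma'' .
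\end{equation}
\end{lemma}

\begin{proof}
The first equation in \eqref{nulleq} is Lemma~\ref{master}-(b). Differentiating it and using \eqref{Omega}, we get
\[
nK\gamma'+nr\gamma+\Omega\gamma'=2(n+1)r\gamma+(\mu+\xi')\gamma'+\xi\gamma'' .
\]
The product with $\gamma'$ gives $nr^2=2(n+1)r^2$. So $r=0$, the function $K$ is constant, and the second equation follows. The product of the first equation with $\gamma$ gives $\mu K=0$. The formula for $\rho$ comes from \eqref{ricci} and \eqref{aSb}.
\end{proof}

Since $r=0$, formula \eqref{zeta} shows that the null field $\zeta$ is parallel along the level sets of $u$. In Lorentzian signature $g$ is therefore a Kundt metric.

\begin{proof}[Proof of Theorem~\ref{global}]
If $b$ is not identically zero, apply Lemma~\ref{dense}. Otherwise $\rho_0=nS$ has rank at most one and square zero. Then $d\tau=0$ on $\{\rho_0\neq0\}$ by Lemma~\ref{null}, and on the interior of $\{\rho_0=0\}$ by Schur's lemma. So $\tau$ is constant, and \eqref{tau} gives $\tau(\tau-(n+2)\lambda)=0$. The two alternatives are clearly exclusive.
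\end{proof}

\section{Ricci solitons on conformally flat waves}\label{se:5}

On the interior of $\{\rho_0=0\}$ the curvature is constant, and Lemma~\ref{warped} covers $\{b\neq0\}$. Since Theorem~\ref{main} concerns a dense open set, it remains to solve \eqref{nulleq} on intervals where $\xi$ is identically zero or nowhere zero.

\subsection{Plane waves and Siklos waves}

\begin{lemma}\label{siklos}
If $\xi=0$, then near each point of a dense open set the metric is of type {\rm(ii$'$)}, and of type {\rm(ii)} if it is Lorentzian. Conversely, these metrics are Ricci solitons for the stated values of $\lambda$.
\end{lemma}

\begin{proof}
Here $\Omega\gamma'=m\gamma'$, where $m=\mu-nK$ is constant. We claim that all derivatives of $\gamma$ are null. Otherwise let $l\geq2$ be the least positive integer for which $\chi=|\gamma^{(l)}|^2$ is not identically zero. Successive differentiation gives
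\[
\ip{\gamma^{(i)}}{\gamma^{(j)}}=0\quad(1\leq i+j<2l),\qquad \ip{\gamma^{(i)}}{\gamma^{(j)}}=\pm\chi\quad(i+j=2l).
\]
By \eqref{Omega}, $\Omega'\gamma^{(j)}=0$ for $1\leq j\leq2l-2$, and $\Omega'\gamma^{(2l-1)}=\pm n\chi\gamma$. Hence
\[
\Omega\gamma^{(j)}=m\gamma^{(j)}\quad(1\leq j\leq2l-1),\qquad \Omega\gamma^{(2l)}=m\gamma^{(2l)}\pm n\chi\gamma .
\]
As $\Omega$ is skew, the case $j=l$ gives $m=0$. The product of the last equation with $\gamma^{(2l)}$ then gives $\chi^2=0$, a contradiction.

It follows that $\ip{\gamma^{(i)}}{\gamma^{(j)}}=0$ whenever $i+j\geq1$. In any subinterval, take the largest $j$ for which $\gamma',\dots,\gamma^{(j)}$ are independent somewhere. Near such a point they span a constant totally isotropic subspace $W$, orthogonal to $\gamma$ and containing $\gamma''$.

Since $Q\neq0$, the subspace $W$ is not orthogonal to $Z$, and we may choose the chart \eqref{Z} with $e_\infty\in W$. Then $W=\R e_\infty\oplus W_0$ with $W_0\subset\R^{n+2}$ totally isotropic, and
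\[
\gamma=e+w_0(u)+w_\infty(u)e_\infty,\qquad w_0(u)\in W_0,
\]
for a constant vector $e\in\R^{n+2}$ orthogonal to $W_0$. Equations \eqref{envelope} give $\phi=\ip{e+w_0}x+w_\infty$ and $\partial\phi=e+w_0(u)$. Also $K=-|e|^2$ and $\mu K=0$. This is (ii$'$).

In Lorentzian signature $W_0$ is a null line. Write $\eta=2\,ds\,dv+\sum dx_i^2$ with $W_0=\R\partial_v$. After a rotation of the $x_i$ we get $\phi=kx_n+F(s)$, which is (ii).

Conversely, in case (ii) put $m=\lambda+(2n+1)k^2$ and
\[
X=m\Big(2v\partial_v+\sum_ix_i\partial_{x_i}\Big)+nkF\partial_{x_n}-n\Big(kF'x_n+\int FF''ds\Big)\partial_v .
\]
Then $\frac12\Lie_X\eta=m\eta-n\phi F''ds^2$ and $X(\phi)=nk^2\phi$, while $\Delta_\eta\phi=0$ and $|\partial\phi|_\eta^2=k^2$. So \eqref{chart} holds.

In case (ii$'$), let $W_0$ be the given subspace. If $e$ is null, absorb it into $W_0$ and $F$, so that $e=0$. The metric is the envelope of
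\[
\gamma=\partial\phi+(\phi-\ip{\partial\phi}x)e_\infty=e+w(u),\qquad w(u)\in W=\R e_\infty\oplus W_0 .
\]
Choose a constant $\Omega_1\in\mathfrak{so}(\V)$ that annihilates $e$ and acts on $W$ as the scalar $\mu-nK$. Then
\[
\Omega=\Omega_1-n\,e\wedge w-n\int w\wedge w'\,du
\]
satisfies \eqref{Omega}, and $\Omega\gamma=\mu w=\mu\gamma$ because $\mu e=0$. Lemma~\ref{master} applies.
\end{proof}

\begin{remark}\rm
The plane wave conclusion of \cite{BGG} is recovered as follows, in any signature. Suppose that $X=\nabla f$ in Lemma~\ref{null}. Since $\tau$ is constant, $\Hes_f$ is Codazzi, so $R(\cdot,\cdot)\nabla f=0$. As $\nabla f\neq0$ on a dense set, this gives $K=0$ and $df=\chi\zeta^\flat$ for a function $\chi$. By \eqref{zeta}, the soliton equation becomes
\[
d\chi\otimes\zeta^\flat+\chi\,du\otimes\ip{\gamma''}{dZ}=\lambda g+nQ\,du^2 .
\]
Inserting vectors of $\ker du$ shows that $\lambda=0$ and $Q=Q(u)$. Hence $\gamma''-Q\gamma\in\R\gamma'$, and $\gamma$ lies in a fixed totally isotropic plane. The chart used above then gives $g=F(s)^{-2}\eta$ with $ds$ null.
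\end{remark}

\subsection{Kundt waves}

\begin{lemma}\label{kundtlemma}
If $\xi\neq0$, the soliton is locally of type {\rm(iii)}. Conversely, the data in {\rm(iii)} define a locally conformally flat Ricci soliton with
\[
\rho=(n+1)Kg-ne^{nKu}q\,du^2 .
\]
\end{lemma}

\begin{proof}
Reparametrize so that $\xi=1$, with $u=0$ at the given point. Put $\gamma_0=\gamma(0)$, $\ell=\gamma'(0)$ and $\Omega_0=\Omega(0)$. Let $G(u)\in O(\V)$ solve $G'=\Omega G$ with $G(0)=\operatorname{Id}$. By \eqref{nulleq},
\begin{equation}\label{gammaG}
\gamma=e^{-\mu u}G\gamma_0,\qquad \gamma'=e^{(nK-\mu)u}G\ell .
\end{equation}
Hence $(G^{-1}\Omega G)'=G^{-1}\Omega'G=-n\theta'\,\gamma_0\wedge\ell$, that is,
\begin{equation}\label{G}
G^{-1}G'=\Omega_0-n\theta(u)\,\gamma_0\wedge\ell .
\end{equation}

Choose a null vector $\bar\ell\perp\gamma_0$ with $\ip\ell{\bar\ell}=1$. Let $E=\{\ell,\bar\ell\}^\perp$, which contains $\gamma_0$, and let
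\[
\Sigma=\{y\in E:\ |y|^2=0,\ \ip y{\gamma_0}=1\},
\]
with induced metric $h$. Its second fundamental form is $-(\gamma_0+Ky)h$. Since $|\gamma_0+Ky|^2=K$, it has constant curvature $K$. By \eqref{envelope} and \eqref{gammaG},
\begin{equation}\label{ZG}
Z=e^{\mu u}G(u)(y-v\ell),\qquad y\in\Sigma,\quad v\in\R .
\end{equation}
As $Z$ is an immersion, $(u,v,y)$ are local coordinates. From $\partial_uZ=\mu Z+\Omega Z$ we get $X=X_\Omega=\partial_u$.

An element $\Omega_0\in\mathfrak{so}(\V)$ corresponds to data $\alpha\in\R$, $A,B\in E$ and $L\in\mathfrak{so}(E)$ through
\[
\Omega_0\ell=(\alpha-\mu)\ell+A,\qquad \Omega_0y=Ly-\ip By\ell-\ip Ay\bar\ell\quad(y\in E).
\]
The condition $\Omega_0\gamma_0=\mu\gamma_0+\ell$ means
\begin{equation}\label{ABL}
\ip A{\gamma_0}=0,\qquad \ip B{\gamma_0}=-1,\qquad L\gamma_0=\mu\gamma_0 .
\end{equation}
On $\Sigma$ set $q=\ip Ay$, $H=\ip By$ and $T=Ly+\mu y$. By \eqref{ABL}, the field $T$ is tangent to $\Sigma$, the equations \eqref{data} hold, and $A=\nabla^hq+q(\gamma_0+Ky)$. Differentiating \eqref{ZG} with the help of \eqref{G} gives
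\begin{align*}
e^{-\mu u}G^{-1}dZ={}&dy+(T-v\nabla^hq)\,du-vq(\gamma_0+Ky)\,du\\
&-\big(dv+(\alpha v+H+n\theta)\,du\big)\ell-q\,du\,\bar\ell .
\end{align*}
Taking the scalar square yields \eqref{kundt}. Also $Q=\ip{\Omega\gamma'}Z=e^{nKu}q$, so $q\neq0$ and $\rho$ is as stated.

Conversely, every space of constant curvature is locally some $\Sigma$ as above, and all solutions of \eqref{data} arise from \eqref{ABL}. Indeed, $q$ and $H$ are determined by their $1$-jets at a point, and $A$ and $B$ realize all $1$-jets. Since $\mu K=0$, the admissible $L$ form a nonempty affine space of dimension $n(n+1)/2$. It injects into the affine space of admissible $T$, whose dimension is that of the Killing algebra of $\Sigma$, again $n(n+1)/2$.

Given the data, we can therefore define $\Omega_0$, then $G$ by \eqref{G} and $G(0)=\operatorname{Id}$, and $Z$ by \eqref{ZG}. The computation above shows that $Z$ induces the metric \eqref{kundt}. This metric is nondegenerate because $q\neq0$, and hence locally conformally flat.

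Put $\gamma=e^{-\mu u}G\gamma_0$ and $\Omega=G'G^{-1}$. Then $\gamma'=e^{-\mu u}(1+nK\theta)G\ell$, and $1+nK\theta=e^{nKu}$ because $\mu K=0$. So \eqref{gammaG} holds, and with it \eqref{envelope} and \eqref{Omega}. Finally $\Omega\gamma-\mu\gamma=\gamma'$ is null and orthogonal to $Z$, which gives \eqref{scalar}. By Lemma~\ref{master}, $\partial_u$ is a soliton field.
\end{proof}

Theorem~\ref{main} follows from Lemmas~\ref{warped}, \ref{siklos} and~\ref{kundtlemma}.

\begin{remark}\rm
The metric determines $\gamma=Y-aZ$ up to $O(\V)$ and reparametrization. In family (ii) the vector $\gamma''$ is null, whereas in family (iii)
\[
|\gamma''|^2=e^{2(nK-\mu)u}\big(\|\nabla^hq\|^2+Kq^2\big).
\]
So \eqref{kundt} is neither a plane wave nor a Siklos wave when the constant $\|\nabla^hq\|^2+Kq^2$ is nonzero. Such $q$ exist for every $K$. For $K=0$, the choice $q=x_1$, $H=\frac12|x|^2$, $T=\lambda\sum x_i\partial_{x_i}$ gives shrinking, steady and expanding examples.
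\end{remark}

\subsection{Dimension three}\label{se:dim3}
Let $p=1/\sqrt3$. On $\{(s,v,x):s>0,\ x>0\}$ take $\eta=2\,ds\,dv+dx^2$, $\phi=s^px$, $g=\phi^{-2}\eta$ and
\[
X=-\tfrac2p\,s^{2p+1}\partial_s-\tfrac{2p+1}p\,s^{2p}x\,\partial_x+(p+1)s^{2p-1}x^2\partial_v .
\]
Then $\Delta_\eta\phi=0$, $|\partial\phi|_\eta^2=s^{2p}$, $X(\phi)/\phi=-(2+\frac{2p+1}p)s^{2p}$, and
\[
\tfrac12\Lie_X\eta+\phi\,\partial^2\phi=-\tfrac{2p+1}p\,s^{2p}\eta+(3p^2-1)s^{2p-2}x^2ds^2 .
\]
Since $3p^2=1$, equation \eqref{chart} holds with $n=1$ and $\lambda=0$. Thus $(g,X)$ is a conformally flat steady Lorentzian soliton.

By \eqref{ricchart}, $\tau=-6s^{2p}$ is not constant, and the traceless Ricci operator is nilpotent of rank two at every point. Hence Lemma~\ref{rank}, Theorem~\ref{main} and Theorem~\ref{global} all fail in dimension three.

\end{document}
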